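# Small rigid bodies in a planar ideal fluid: the vortex limit without separation, up to the first collision

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glass and Sueur proved that small rigid bodies in a bounded two-dimensional ideal fluid converge to point vortices, for a short time and along a subsequence. They assume bounded vorticity supported away from all bodies, fixed non-circular shapes, power-law inertia, and nonzero circulation around light bodies. We prove convergence up to the first collision for arbitrary vorticity in $L^r$, $r>2$, with no restriction on the shapes or the scaling of the inertia. If the vorticity is bounded and constant near the vortices, we prove that the limit is unique and that the whole sequence converges with a rate. For symmetric light bodies without circulation we derive a different limit law.

## 1. Setting and results

### 1.1 The fluid–solid system

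Let $\Omega\subset\mathbb R^2$ be smooth, bounded and simply connected. It contains finitely many disjoint rigid bodies $S_k(t)$, each the closure of a smooth Jordan domain. Body $k$ has centre of mass $h_k$, angle $\theta_k$, mass $m_k>0$, moment of inertia $J_k>0$, and velocity $v_k=\dot h_k+\dot\theta_k(x-h_k)^\perp$. With $\mathbf n$ the normal pointing out of the fluid, the equations are

$$\partial_tu+u\cdot\nabla u+\nabla\Pi=0,\quad \operatorname{div}u=0,\quad u\cdot\mathbf n|_{\partial\Omega}=0,\quad (u-v_k)\cdot\mathbf n|_{\partial S_k}=0,\tag{1}$$

$$m_k\ddot h_k=\int_{\partial S_k}\Pi\,\mathbf n,\qquad J_k\ddot\theta_k=\int_{\partial S_k}\Pi\,(x-h_k)^\perp\cdot\mathbf n.\tag{2}$$

We use the Cauchy theory of [GS, Theorem 1] and [GS15]; the argument of [GS15] places no restriction on the shape. For bounded initial vorticity there is a unique maximal Yudovich solution. It exists until the distance between two bodies, or between a body and the wall, tends to zero. Its vorticity $\omega=\operatorname{curl}u$ is carried by the area-preserving flow of the log-Lipschitz field $u$. The total kinetic energy and the counterclockwise circulations $\gamma_k$ around the bodies are conserved. We extend $u$ and $\omega$ by zero outside the fluid.

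Let $\Phi=\nabla^\perp\phi$, where $\phi$ is $C^1$ in time with values in smooth functions. Suppose that $\Phi$ equals a time-independent rigid velocity field $\xi$ near $S_k(t)$, and that $\phi$ vanishes near the other bodies and the wall. When (1) is multiplied by $\Phi$, the pressure cancels by (2):

$$\frac d{dt}\Big[m_k\dot h_k\cdot\xi(h_k)+\tfrac12J_k\dot\theta_k\operatorname{curl}\xi+\int u\cdot\Phi\Big]=\int u\cdot(\partial_t\Phi+u\cdot\nabla\Phi).\tag{3}$$

### 1.2 Hypotheses and limit system

Split the indices into large bodies $\mathcal L$ and small bodies $\mathcal P$. Put
$$z=\big((h_k,\theta_k)_{k\in\mathcal L},(h_k)_{k\in\mathcal P}\big),\qquad p=(\dot h_k,\dot\theta_k)_{k\in\mathcal L},\qquad F(z)=\Omega\setminus\bigcup_{k\in\mathcal L}S_k.$$
Let $d(z)$ be the least distance between two of the sets $\mathbb R^2\setminus\Omega$, $S_k$ ($k\in\mathcal L$) and $\{h_k\}$ ($k\in\mathcal P$).

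We consider a sequence of solutions, with fluid domains $F^n(t)$ and lifespans $T^n$, satisfying the following hypotheses.

**(H1)** The initial configuration $z^0$, with $d(z^0)>0$, and all circulations are independent of $n$. So are the shapes, inertia and initial velocities of the large bodies.

**(H2)** For $k\in\mathcal P$ we have $S_k^n(0)\subset\overline B(h_k^0,\varepsilon_k^n)$, where $\varepsilon_n:=\max_k\varepsilon_k^n\to0$. Also $m_k^n\to m_k\in[0,\infty)$, and
$$\big(m_k^n+(\varepsilon_k^n)^2\big)|\dot h_k^n(0)|^2+\big(J_k^n+(\varepsilon_k^n)^4\big)|\dot\theta_k^n(0)|^2\le C.$$
If $m_k>0$, then $\dot h_k^n(0)$ is independent of $n$.

**(H3)** $(m_k,\gamma_k)\ne(0,0)$ for $k\in\mathcal P$.

**(H4)** Each $\omega_0^n$ is bounded, and $\omega_0^n\to\omega_0$ in $L^r(\Omega)$ for some $2<r<\infty$.

The shapes $S_k^n$ and moments $J_k^n$ of the small bodies are otherwise arbitrary.

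Let $H(x)=x^\perp/(2\pi|x|^2)$. Define $u=\mathcal U[z,p,\omega]$ as the divergence-free field in $F(z)$ with
$$\operatorname{curl}u=\omega+\sum_{k\in\mathcal P}\gamma_k\delta_{h_k},\qquad u-\sum_{k\in\mathcal P}\gamma_kH(\cdot-h_k)\in W^{1,r},$$
with the normal traces in (1), and with circulations $\gamma_k$ around the large bodies. Put $b_k=(u-\gamma_kH(\cdot-h_k))(h_k)$.

A *solution of the limit system* consists of a $C^1$ path $z$ with $d(z)>0$ and a weakly continuous $L^r$-valued function $\omega$ vanishing outside $F(z)$. With $u=\mathcal U[z,p,\omega]$, we require
$$\partial_t\omega+\operatorname{div}(u\omega)=0\ \text{ in }\mathbb R^2,\qquad m_k\ddot h_k=\gamma_k(\dot h_k-b_k)^\perp\quad(k\in\mathcal P).\tag{4}$$
We also require (3) for $k\in\mathcal L$, with the points $h_j$ counted among the other bodies. When $m_k=0$, the second equation in (4) reads $\dot h_k=b_k$. This is the limit system of [GS], with Newton's law in weak form.

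### 1.3 Previous results

For one body in the whole plane, Glass, Lacave and Sueur treated a massive body with $L^r$ vorticity [GLS1], and a light body with bounded vorticity supported away from it [GLS2]. Glass, Munnier and Sueur [GMS] treated one body in a bounded irrotational fluid.

For several bodies, the best result I know is [GS, Theorem 2]. Besides (H3), it assumes:

- bounded vorticity supported away from every body;
- homothetically shrinking bodies that are not discs;
- $m_k^n\propto(\varepsilon_k^n)^{\alpha_k}$ and $J_k^n\propto(\varepsilon_k^n)^{\alpha_k+2}$, with $\alpha_k\ge0$;
- fixed initial velocities.

It gives convergence along a subsequence, for a short time, without a rate. The extension to longer times, [GS, Theorem 3], assumes that the limit is unique and that its vorticity never meets a body.

Without large bodies, uniqueness for the limit system in the plane is known when the vorticity is constant near the vortices. See [St, LM1] for massless vortices and [LM2] for massive ones. For one massless vortex, Meyer [Me] recently allowed $|\omega_0(x)-\omega_0(h^0)|=O(|x-h^0|^\alpha)$ with $\alpha>2$.

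### 1.4 New results

**Theorem 1.** *Assume (H1)–(H4). There are a subsequence, a time $T^*\in(0,\infty]$, and a solution of the limit system on $[0,T^*)$ with the limiting initial data, such that:*

1. *$\liminf T^n\ge T^*$, and either $T^*=\infty$ or $d(z(t))\to0$ as $t\uparrow T^*$.*
2. *Locally uniformly in $t\in[0,T^*)$,*
$$z^n\to z,\qquad p^n\to p,\qquad \dot h_k^n\to\dot h_k\ \text{ if }m_k>0,$$
$$\omega^n\to\omega\ \text{ strongly in }L^r(\Omega),\qquad u^n\to u\ \text{ in }L^q(\Omega)\ \text{ for }1\le q<2.$$
3. *The function $p$ is locally Lipschitz. Away from the points $h_k$, the limit satisfies (1) with a pressure that is $W^{1,q}$ up to $\partial F(z)$ for some $q>1$. The large bodies satisfy (2) for almost every $t$.*

Let $\mathcal V=\{k\in\mathcal P:\gamma_k\neq0\}$ and
$$\kappa_n=\varepsilon_n+\sum_{k\in\mathcal P,\ m_k=0}\sqrt{m_k^n}+\sum_{k\in\mathcal P,\ m_k>0}|m_k^n-m_k|.$$

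**Theorem 2.** *Assume also that $\omega_0\in L^\infty$, that $\omega_0^n=\omega_01_{F^n(0)}$, and that $\omega_0$ is constant near $h_k^0$ for each $k\in\mathcal V$. Then the solution of the limit system with bounded vorticity is unique, and Theorem 1 holds for the whole sequence. For every $T<T^*$ there are $C,\beta>0$ such that, for large $n$,*
$$\sup_{[0,T]}\Big(|z^n-z|+|p^n-p|+\|\omega^n-\omega\|_{H^{-1}(\Omega)}\Big)\le C\kappa_n^\beta.\tag{5}$$
*If $\mathcal V=\mathcal P$ and $\omega_0$ is Hölder continuous on $\overline{F(z^0)}$, one can take $\beta=1$.*

Theorem 2 covers all the data of [GS]. For light bodies of bounded density, its last assertion gives an error $O(\varepsilon_n)$.

The third result concerns bodies that violate (H3). Add to the setting of Theorem 2 a finite family $\mathcal P_0$ of small bodies with $m_k=\gamma_k=0$. They satisfy (H2), their sizes are included in $\varepsilon_n$, and $h_k^n(0)$, $\dot h_k^n(0)$ are independent of $n$. Assume that each of them is invariant under a rotation of order at least 3 about its centre of mass. Let $c_k^n$ be its logarithmic capacity, and suppose
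$$\lambda_k^n:=\frac{2\pi(c_k^n)^2}{m_k^n-|S_k^n|+2\pi(c_k^n)^2}\longrightarrow\lambda_k.$$
Since $|S_k^n|\le\pi(c_k^n)^2$, these numbers lie in $(0,2)$.

**Theorem 3.** *Let $(z,\omega,u)$ be the solution given by Theorem 2 without the bodies of $\mathcal P_0$, and let $T<T^*$. For $k\in\mathcal P_0$, let $y_k$ solve*
$$\ddot y_k=\lambda_k(\partial_tu+u\cdot\nabla u)(t,y_k),\qquad (y_k,\dot y_k)(0)=(h_k^n,\dot h_k^n)(0).\tag{6}$$
*Suppose that on $[0,T]$ the points $y_k(t)$ and $h_j(t)$, $j\in\mathcal P$, are distinct and lie in $F(z(t))\setminus\operatorname{supp}\omega(t)$. Then the enlarged system exists on $[0,T]$ for large $n$, estimate (5) holds for some $\beta>0$, and $h_k^n\to y_k$ in $C^1([0,T])$.*

The condition on the points holds for small $T$ if it holds initially. For discs of density $\varrho$ one has $\lambda=2/(1+\varrho)$. Equation (6) is the law obtained formally by Taylor [Ta] and by Auton, Hunt and Prud'homme [AHP].

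**Scope.** On its short time interval, [GS] also proves weak-$*$ compactness of the trajectories in $W^{1,\infty}$ or $W^{2,\infty}$. We do not reprove those bounds, and (H2) allows light bodies to have unbounded initial velocities. In the setting of [GS], Theorem 2 identifies all limit points, so those weak-$*$ convergences hold for the whole family. We do not prove uniqueness for the general data of Theorem 1, and we do not treat non-symmetric light bodies without circulation.

**Method.** The proof in [GS] bounds the velocities of light bodies by means of normal forms. For Theorems 1 and 2 we need only their momenta, which the energy shows to be small. Identity (3), with a test field constant near the body, then gives the vortex law. Such test functions are familiar from vortex dynamics [MP, CJ] and from viscous small-body limits [HI].

## 2. The approximate vortex law

Fix $\delta\in(0,1/10)$ with $d(z^0)\ge10\delta$, and take $n$ large in terms of $\delta$. In this section, constants depend on $\delta$ and the data, but not on $n$ or on time.

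When $d(z)\ge10\delta$, let $\eta_k(z,\cdot)$ be a smooth cutoff moving rigidly with $S_k$ if $k\in\mathcal L$, or with $h_k$ if $k\in\mathcal P$. It equals 1 within distance $2\delta$ and vanishes beyond distance $3\delta$.

The domains $F(z)$ with $d(z)\ge10\delta$ form a compact family of smooth domains. The following classical estimates therefore hold uniformly in them.

**(E1)** A divergence-free field is bounded in $W^{1,r}$ in terms of the $L^r$ norm of its curl, the $C^2$ norm of its normal trace, and its circulations. If the curl is bounded, the field is log-Lipschitz. If the curl is Hölder, the field is Lipschitz.

**(E2)** The Helmholtz projection is bounded on $L^q$ for $1<q<\infty$.

Call $f$ *admissible* for a fluid domain if it is Lipschitz, vanishes on $\partial\Omega$, and is constant on each body bounding that domain. For a field $w$ with circulations $\Gamma_k$, Stokes' formula gives
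$$\int w\cdot\nabla^\perp f=-\int f\operatorname{curl}w-\sum_k\Gamma_kf|_{S_k},\tag{7}$$
with integrals over the fluid. For $\mathcal U[z,p,\omega]$, the curl includes the Dirac masses.

We drop the index $n$ for the rest of this section, except on $F^n$ and the masses.

### 2.1 Energy

For $k\in\mathcal P$, let $\mu_k$ be the equilibrium measure of $S_k$, a probability measure on $\partial S_k$. Put $g_k=\frac1{2\pi}\log|\cdot|*\mu_k$. The field $\nabla^\perp g_k$ has circulation 1, and $g_k$ equals a constant $G_k$ on $S_k$. This constant is invariant under rigid motions, hence independent of time. Set
$$\psi=\sum_{k\in\mathcal P}\gamma_k\eta_kg_k,\qquad w=u-\nabla^\perp\psi.$$
The next lemma is a shape-independent version of [GS, Proposition 4.2].

**Lemma 4.** *At any time when $d(z)\ge10\delta$,*
$$\|w\|_{L^2(F^n)}^2+\sum_k\big(m_k^n|\dot h_k|^2+J_k\dot\theta_k^2\big)\le C.$$

*Proof.* Applying (7) with $f=\psi$ to $u$ and to $\nabla^\perp\psi$ gives
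$$\int_{F^n}|u|^2=\int_{F^n}|w|^2-\sum_{k\in\mathcal P}\gamma_k^2G_k-2\int_{F^n}\omega\psi+\int_{F^n}\psi\Delta\psi.$$
Minkowski's inequality gives $\|\psi\|_{L^2}\le C$. In $F^n$, the function $\Delta\psi$ is supported in the annuli $2\delta\le|x-h_k|\le3\delta$, where $\psi$ and its derivatives are bounded. Thus the last two integrals are bounded. The energy and the $G_k$ are constant in time, so it remains to bound $\|w(0)\|_{L^2}$.

At time zero, cut off the stream function of each $v_k$, normalized to vanish at $h_k$. Use scale $\delta$ for large bodies and scale $\varepsilon_k$ for small ones. This gives a divergence-free field $W$ with the same normal trace as $w$. By (H2), $\|W\|_{L^2}\le C$.

Write $w-W=\nabla^\perp f$ with $f$ admissible. The field $w$ has curl bounded in $L^2$ and zero circulation around the small bodies. For a large body, $|f|_{S_k}|\le C\|f\|_{L^2(\Omega)}$. By (7) and Poincaré's inequality in $\Omega$,
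$$\Big|\int w\cdot(w-W)\Big|\le C\|f\|_{L^2(\Omega)}\le C\|w-W\|_{L^2(F^n)}.$$
Hence $\|w(0)\|_{L^2}\le C$. ∎

### 2.2 The velocity field

Let $\hat u=\mathcal U[z,p,\omega]$ be the point-vortex field built from the current state of the fluid–solid system. Let $\hat b_k$ be its regular parts at the points $h_k$. By Lemma 4 and (E1), the fields $\hat u-\sum\gamma_kH(\cdot-h_k)$ and the vectors $\hat b_k$ are bounded.

Identify $\mathbb R^2$ with $\mathbb C$. A field $E$ is divergence- and curl-free exactly when its conjugate $\overline E$ is holomorphic. Suppose this holds on $A=\{2a<|x-h|<3a\}$. Averaging Cauchy's formula over the radii shows that the Laurent coefficient $a_j$ of $(x-h)^{-j-1}$ in $\overline E$ satisfies
$$|a_j|\le C(3a)^j\|E\|_{L^2(A)},\qquad j\ge0.\tag{8}$$

**Lemma 5.** *At any time when $d(z)\ge10\delta$:*

*(a) $|u-\hat u|\le C\varepsilon/D(x)^2$ wherever $D(x):=\min_{k\in\mathcal P}|x-h_k|\ge4\varepsilon$.*

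*(b) $\|u-\hat u\|_{L^q(\Omega)}\le C_q\varepsilon^{2/q-1}$ for $1<q<2$.*

*(c) If a bounded field $\Xi$ is supported in $B(h_k,4\delta)$ and is constant on $\{4\varepsilon<|x-h_k|<\rho\}$, then $|\int(u-\hat u)\cdot\Xi|\le C_\rho\varepsilon\|\Xi\|_\infty$.*

*Proof.* Outside the discs $\overline B(h_k,\varepsilon)$, the field $e=u-\hat u$ is divergence- and curl-free. It is tangent to $\partial F(z)$. It has zero flux and zero circulation around each disc and each large body.

On $A_k=\{2\varepsilon<|x-h_k|<3\varepsilon\}$, both $\nabla g_k$ and $\hat u$ are $O(1/\varepsilon)$. Lemma 4 therefore gives $\|e\|_{L^2(A_k)}\le C$. Let $\overline{e_k}$ be the principal part of the Laurent series of $\overline e$ about $h_k$. Its residue vanishes, so (8) gives
$$|e_k(x)|\le C\varepsilon|x-h_k|^{-2}\qquad\text{for }|x-h_k|\ge4\varepsilon.$$
The field $e-\sum e_k$ extends to a divergence- and curl-free field on $F(z)$. Its circulations vanish, and its normal trace is $O(\varepsilon)$ in $C^2$. By (E1),
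$$\Big\|e-\sum_ke_k\Big\|_{L^\infty(F(z))}\le C\varepsilon.\tag{9}$$
This proves (a).

For $1\le q<2$, each of $w$, $\nabla g_k$ and $\hat u$ has $L^q$ norm $O(\varepsilon^{2/q-1})$ on $B(h_k,4\varepsilon)$, by the inequalities of Hölder and Minkowski. Together with (a), this proves (b).

For (c), use this bound with $q=1$ on $B(h_k,4\varepsilon)$, and use (a) outside $B(h_k,\rho)$. In between, $e=e_k+O(\varepsilon)$, and $e_k$ has zero mean on circles about $h_k$. ∎

### 2.3 Momentum

**Proposition 6.** *Suppose $d(z)\ge10\delta$ on $[s,t]$. For $k\in\mathcal P$,*
$$\big[m_k^n\dot h_k-\gamma_kh_k^\perp\big]_s^t+\gamma_k\int_s^t\hat b_k^\perp=R_k,\qquad |R_k|\le C(1+t-s)\varepsilon^{1-2/r}.\tag{10}$$
*If $\omega$ is uniformly bounded and is constant on $B(h_k,\rho)\setminus S_k$ throughout $[s,t]$, then $|R_k|\le C_\rho(1+t-s)\varepsilon$. Moreover, uniformly as $n\to\infty$,*
$$|z(t)-z(s)|\le C(t-s)+o(1).\tag{11}$$

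*Proof.* First suppose that $t-s\le1$ and $|h_k-h_k(s)|\le\delta$ on $[s,t]$. For a constant unit vector $\xi$, use in (3) the time-independent function
$$\phi(x)=\eta_k(z(s),x)\,\xi\cdot x^\perp.$$
Throughout the interval, $\Phi=\xi$ on $B(h_k,\delta)$, and $\Phi$ is supported in $B(h_k,4\delta)$. By Lemma 5(c) and (7),
$$\int u\cdot\Phi=-\int\omega\phi-\gamma_k\,\xi\cdot h_k^\perp+O(\varepsilon).$$
By Lemma 5(a), replacing $u$ by $\hat u$ on the right of (3) costs $O(\varepsilon)$.

Every divergence-free field $U$ that is $W^{1,r}$ near $\operatorname{supp}\phi$ satisfies
$$\int U\cdot(U\cdot\nabla\Phi)=-\int(\operatorname{curl}U)\,U\cdot\nabla\phi.\tag{12}$$
Apply this to $\hat u$ after mollifying $H(\cdot-h_k)$ with a radial kernel. The mollification changes $\hat u$ only near $h_k$, where $\nabla\Phi=0$. The self-interaction term on the right vanishes, because $H$ is odd and $\nabla\phi$ is constant near $h_k$. In the limit,
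$$\int\hat u\cdot(\hat u\cdot\nabla\Phi)=-\int\omega\,\hat u\cdot\nabla\phi-\gamma_k\,\xi\cdot\hat b_k^\perp.$$
Since $\frac d{dt}\int\omega\phi=\int\omega\,u\cdot\nabla\phi$, we obtain
$$R_k\cdot\xi=\int_s^t\!\!\int\omega\,(u-\hat u)\cdot\nabla\phi+O(\varepsilon).$$
The two bounds on $R_k$ follow from Lemma 5(b) with $q=r'$ and from Lemma 5(c), respectively.

For large bodies and for small bodies with $m_k>0$, the bound (11) follows from Lemma 4. If $m_k=0$, then $\gamma_k\ne0$ and
$$m_k^n|\dot h_k|\le C\sqrt{m_k^n}\to0,$$
so it follows from (10).

By continuity, the provisional assumption $|h_k-h_k(s)|\le\delta$ therefore holds whenever $t-s\le\tau$, for some $\tau=\tau(\delta)>0$. Subdividing $[s,t]$ finishes the proof. ∎

## 3. Comparing two states

A *state* is a triple $(z,p,\omega)$ with $d(z)\ge10\delta$, $|p|+\|\omega\|_{L^r}\le C$, and $\omega=0$ outside $F(z)$.

For a rigid field $\xi=\nabla^\perp\sigma_\xi$ with $\sigma_\xi(0)=0$, put $\Phi_{k,\xi}=\nabla^\perp(\eta_k(z,\cdot)\sigma_\xi)$. For $k\in\mathcal L$, let $I_k(\xi)$ be the bracket in (3) with $\Phi=\Phi_{k,\xi}$ and $u=\mathcal U[z,p,\omega]$. These linear forms make up a finite-dimensional vector $I$, the *impulse* of the state.

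For the fluid–solid system, define $I^n$ in the same way using the true velocity $u^n$. While $d(z^n)\ge10\delta$, Lemma 5(a) shows that $I^n$ differs by $O(\varepsilon_n)$ from the impulse of $(z^n,p^n,\omega^n)$. By (3), it is uniformly Lipschitz in time.

If $|\tilde z-z|\le c_\delta$, with $c_\delta$ small, there is an area-preserving diffeomorphism $\Theta$ of $\overline\Omega$ such that:

- $\Theta$ is the identity near $\partial\Omega$, and $\|\Theta-\mathrm{id}\|_{C^2}\le C|\tilde z-z|$;
- within distance $4\delta$ of a large body, $\Theta$ is the rigid motion to its position in $\tilde z$;
- on $B(h_k,4\delta)$, $k\in\mathcal P$, it is the translation by $\tilde h_k-h_k$.

As in [GS15, Proposition 1], one moves along the segment from $z$ to $\tilde z$, cuts off the stream functions of the rigid velocities, and takes the time-one flow. Integrating along this flow gives, for $1\le s\le\infty$,
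$$\|f\circ\Theta^{-1}-f\|_{L^s(\Omega)}\le C|\tilde z-z|\,\|\nabla f\|_{L^s(\Omega)}.\tag{13}$$

**Lemma 7.** *Consider two states with $|\tilde z-z|\le c_\delta$ and velocity fields $u,\tilde u$. Let $1<q\le2$ and $\mathcal D=|\tilde z-z|+\|\tilde\omega-\omega\|_{W^{-1,q}(\Omega)}$. Then*
$$\|\tilde u\circ\Theta-u\|_{L^q(F(z))}\le C(\mathcal D+|\tilde p-p|),\qquad |\tilde p-p|\le C(\mathcal D+|\tilde I-I|).$$

*Proof.* The field $u^\sharp=(D\Theta)^{-1}\tilde u\circ\Theta$ is divergence-free in $F(z)$. Since $D\Theta$ is the identity near the points $h_k$, it differs from $\tilde u\circ\Theta$ by $O(|\tilde z-z|)$ uniformly. Its normal traces are those of rigid velocities $p^\sharp$ with $|p^\sharp-\tilde p|\le C|\tilde z-z|$. Put $e=u^\sharp-u$; the singular parts cancel in this difference.

For admissible $f$, a change of variables gives
$$\int u^\sharp\cdot\nabla^\perp f=\int\tilde u\cdot\nabla^\perp(f\circ\Theta^{-1})+O\big(|\tilde z-z|\,\|\nabla f\|_{L^1}\big).$$
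Apply (7) to $\tilde u$ and to $u$. All terms containing a $\gamma_k$ cancel. By (13),
$$\Big|\int e\cdot\nabla^\perp f\Big|\le C\mathcal D\,\|\nabla f\|_{L^{q'}}.$$
Write $e=\nabla\varphi+e_0$, where $\varphi$ is harmonic and $\partial_{\mathbf n}\varphi=e\cdot\mathbf n$. Then $e_0$ is orthogonal to gradients, and $\nabla\varphi$ is orthogonal to every $\nabla^\perp f$. Every smooth tangent divergence-free field is of the form $\nabla^\perp f$. Thus (E2) and duality give $\|e_0\|_{L^q}\le C\mathcal D$.

Let $\xi_k=\ell_k+\varrho_k(x-h_k)^\perp$ be the rigid field corresponding to $p_k^\sharp-p_k$, and put $\Phi=\sum_{k\in\mathcal L}\Phi_{k,\xi_k}$. Since $\Phi\cdot\mathbf n=e\cdot\mathbf n$,
$$\int\nabla\varphi\cdot\Phi=\int|\nabla\varphi|^2.$$
This gives $\|\nabla\varphi\|_{L^2}\le C|p^\sharp-p|$, and hence the first estimate. Changing variables in $\tilde I$ also gives
$$\sum_k(\tilde I_k-I_k)(\xi_k)=\sum_k\big(m_k|\ell_k|^2+J_k\varrho_k^2\big)+\int|\nabla\varphi|^2+O\big(\mathcal D\,|p^\sharp-p|\big).$$
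The large bodies have fixed positive inertia, so the second estimate follows. ∎

By (E1), the field $\tilde u\circ\Theta-u$ is bounded in $W^{1,r}(F(z))$. By interpolation, it is uniformly small whenever it is small in $L^q$. Its value at $h_k$ is $\tilde b_k-b_k$.

**Corollary 8.** *Consider a solution of the limit system on $[0,T]$, and let $q>1$ satisfy $1/q>1/2+1/r$. Then $p$ is Lipschitz. For nearby $s,t$, with $\Theta$ taking $z(s)$ to $z(t)$,*
$$\|u(t)\circ\Theta-u(s)\|_{L^q}\le C|t-s|.$$

*Proof.* The functions $z$ and $I$ are Lipschitz, the latter by (3). Since $u\omega\in L^\infty_tL^q_x$, the vorticity is Lipschitz with values in $W^{-1,q}$. Apply Lemma 7. ∎

## 4. Proof of Theorem 1

**Compactness.** For each integer $j>1/d(z^0)$, let $T_j^n$ be the first time when $d(z^n)=1/j$, or $\infty$ if there is none. For large $n$ the solution exists up to this time. Extract a subsequence such that $T_j^n\to T_j$ for every $j$. By (11), $T_j>0$. Put $T^*=\sup_jT_j$.

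Fix $T<T^*$. For some $\delta$, we have $d(z^n)\ge10\delta$ on $[0,T]$ for all large $n$. By (11) and the Lipschitz bound on $I^n$, we may assume that $z^n$ and $I^n$ converge uniformly.

By Lemma 5(b), $u^n$ is bounded in $L^\infty_tL^q_x$ for every $q<2$. Hence $\partial_t\omega^n=-\operatorname{div}(u^n\omega^n)$ is bounded in $L_t^\infty W^{-1,q}$ for some $q>1$. We may therefore assume that $\omega^n\to\omega$ uniformly in time, weakly in $L^r$ and strongly in $H^{-1}$. A diagonal extraction handles all $T<T^*$.

By Lemma 7, $p^n$ is uniformly Cauchy. Its limit $p$ is the velocity of the large bodies along $z=\lim z^n$. Set $u=\mathcal U[z,p,\omega]$, and let $\Theta^n$ take $z$ to $z^n$. Lemma 7 and the remark after it give, uniformly in time,
$$\|\hat u^n\circ\Theta^n-u\|_\infty\to0,\qquad \hat b_k^n\to b_k.$$
The fields $u(t)$ form a relatively compact subset of $L^q(\Omega)$ for $q<2$. Thus $u\circ(\Theta^n)^{-1}\to u$ in $L^q$, uniformly in time. With Lemma 5(b), this proves the convergence of $u^n$.

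**The equations.** The transport equation passes to the limit because $r'<2$. Passing to the limit in (10), and using $m_k^n|\dot h_k^n|\to0$ when $m_k=0$, gives the vortex law in (4). It also gives the uniform convergence of $\dot h_k^n$ when $m_k>0$.

The $b_k$ are continuous by Lemma 7, so $z$ is $C^1$. Identity (3) passes to the limit for $k\in\mathcal L$, since $u^n$ is uniformly bounded on the support of each test field.

**Strong convergence of the vorticity.** Extend $u$ across $\partial F(z)$ as a divergence-free $W^{1,r}$ field, by extending its stream function. The DiPerna–Lions theorem [DL] says that an $L^\infty_tL^{r'}_{\rm loc}$ solution of the transport equation with a divergence-free $L^1_tW^{1,r}_{\rm loc}$ field is renormalized. Since $r>r'$, the function $f(\omega)$ solves the transport equation away from the curves $h_k$, for every $f\in C_b^1$ with $f(0)=0$.

As in [LM1], test this equation with radial cutoffs vanishing near the $h_k(t)$, at scale $\rho$. The field $H(\cdot-h_k)$ is orthogonal to the gradient of the corresponding cutoff, so the error is $O(\rho)$. Hence $\int f(\omega(t))=\int f(\omega_0)$, and $\|\omega(t)\|_{L^r}=\|\omega_0\|_{L^r}$.

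If $t_n\to t$, both $\omega^n(t_n)$ and $\omega(t_n)$ converge weakly to $\omega(t)$, and their norms converge. Uniform convexity of $L^r$ gives strong convergence, uniformly in time.

**The pressure.** By Corollary 8 and the bound on $\nabla u$, the field $\partial_tu+u\cdot\nabla u$ is in $L^\infty_tL^q_x$ away from the $h_k$, up to $\partial F(z)$. Passing to the limit in (1) shows that it annihilates divergence-free test fields supported in $F(z)\setminus\{h_k\}_{k\in\mathcal P}$. It therefore equals $-\nabla\Pi$, where $\Pi$ is $W^{1,q}$ up to the boundary. Multiplying by $\Phi$ and comparing with (3) gives (2).

**The maximal time.** Suppose that $T^*<\infty$ and that $d(z(t_i))\ge3/j$ for some fixed large $j$ and some $t_i\uparrow T^*$. By (11), there is $\tau>0$, independent of $i$, such that $d(z^n)\ge1/j$ on $[t_i,t_i+\tau]$ for large $n$. Choose $j'>j$ with $T_{j'}>t_i$. Then $T_{j'}\ge t_i+\tau$, which exceeds $T^*$ for large $i$. This contradiction completes the proof. ∎

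## 5. Proof of Theorem 2

Let $(z,\omega)$ be *any* solution of the limit system on $[0,T]$ with bounded vorticity and the given data. We prove (5) for this solution. Uniqueness and convergence of the whole sequence then follow.

Take $r=4$, and choose $\delta$ with $d(z)\ge20\delta$ on $[0,T]$. Constants may now depend on this solution and on $T$.

### Step 1. Trajectories near a vortex

Let $k\in\mathcal V$, let $X$ be a trajectory of $u$, and put $y=X-h_k$ and $a=\log(1/|y|)$. We claim that, on any interval where $0<|y|\le\delta$,
$$C^{-1}a(s)\le a(t)\le Ca(s).\tag{14}$$
Write $\dot y=\gamma_kH(y)+V(t,y)$, where
$$V(t,y)=u(t,h_k+y)-\gamma_kH(y)-\dot h_k$$
is continuous, bounded, and log-Lipschitz in $y$. If $m_k=0$, then $V(t,0)=0$. Thus $|\dot a|\le Ca$, which proves (14).

If $m_k>0$, we use the stream function in the moving frame, following [LM2]. Write $V=\nabla^\perp\Psi$, with $\Psi$ of mean zero on $B(0,2\delta)$. Corollary 8 and the boundedness of $\ddot h_k$ give $\|\Psi(t)-\Psi(s)\|_{L^1}\le C|t-s|$. The transport equation gives
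$$\Delta(\Psi(t)-\Psi(s))=\operatorname{div}f,\qquad |f(y)|\le C|t-s|/|y|.$$
For $|y|\le\delta$, the Newtonian potential of $\operatorname{div}(f1_{B(0,2\delta)})$ is bounded by
$$C|t-s|\int_{B(0,2\delta)}\frac{dx}{|y-x|\,|x|}\le C|t-s|\log\frac1{|y|}.$$
The harmonic remainder is $O(|t-s|)$ in $L^1(B(0,2\delta))$, hence uniformly on $\overline B(0,\delta)$.

The function $\mathcal H=\frac{\gamma_k}{2\pi}\log|y|+\Psi$ is the Hamiltonian of the motion of $y$. It is $C^1$ in $y$, and we have just bounded its Lipschitz constant in $t$. Therefore $|\frac d{dt}\mathcal H(t,y(t))|\le Ca(t)$. Since $\Psi$ is bounded,
$$|a(t)-a(s)|\le C+C\Big|\int_s^ta\Big|.$$
As $a\ge1$, Gronwall's lemma proves (14).

Trajectories therefore never reach a vortex. Elsewhere $u$ is log-Lipschitz, and its normal velocity on $\partial F(z)$ is that of the boundary. It thus has a unique flow $X_t$ on the closed fluid domain with the vortices removed.

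The superposition principle [AGS, Theorem 8.2.1] represents a nonnegative weakly continuous solution $\mu_t$ of the continuity equation by a measure on integral curves, provided $\iint|u|^q\,d\mu_t\,dt<\infty$ for some $q>1$. Apply it to $1_{F(z)}$ and to $\omega+\|\omega\|_\infty1_{F(z)}$. By uniqueness of trajectories, $X_t$ preserves area and $\omega(t)=\omega_0\circ X_t^{-1}$.

### Step 2. A bootstrap interval

By (14), for each $k\in\mathcal V$ we can choose a disc $B_k$ about $h_k^0$ on which $\omega_0$ is a constant $\alpha_k$, and such that trajectories from $\overline{B_k}$ stay in $B(h_k(t),\delta/2)$. We then choose $\rho<\min(c_\delta,\delta/10)$ such that trajectories starting outside $B_k$ avoid $B(h_k(t),4\rho)$.

Let $X_t^n$ be the flow of $u^n$. Let $[0,t_n]\subset[0,T]$ be the largest interval on which
$$|z^n-z|\le\rho,\qquad |X_t^n-X_t|\le\rho\ \text{ on }\bigcup_{k\in\mathcal V}\partial B_k.\tag{15}$$
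For small $\rho$, this ensures $d(z^n)\ge10\delta$. We work on $[0,t_n]$ and write $\varepsilon=\varepsilon_n$.

The curve $X_t^n(\partial B_k)$ lies in $\{3\rho\le|x-h_k(t)|<\delta\}$. The sets $\overline{F^n}\cap B(h_k,3\rho)$ and $\overline{F^n}\setminus B(h_k,\delta)$ are connected and miss this curve. They contain $\partial S_k^n$ and $\partial\Omega$, respectively. Since $X_t^n$ is a homeomorphism preserving each boundary component,
$$B(h_k,3\rho)\setminus S_k^n(t)\subset X_t^n\big(B_k\setminus S_k^n(0)\big)\subset B(h_k,\delta).\tag{16}$$
In particular, $\omega^n=\alpha_k$ on $B(h_k,3\rho)\setminus S_k^n$.

Let $K=F^n(0)\setminus\bigcup B_k$, and define
$$Q=\|X_t^n-X_t\|_{L^2(K)},\qquad Y=Q+|z^n-z|+|I^n-I|+\sum_{k\in\mathcal P,\ m_k>0}|\dot h_k^n-\dot h_k|.$$

### Step 3. Estimates at a fixed time

Put $\chi=\sum_{k\in\mathcal V}\alpha_k\eta_k(z(t),\cdot)$. By (16), $\omega^n-\chi$ vanishes outside $X_t^n(K)$, except on a set of area $O(\varepsilon^2)$. The same holds for $\omega-\chi$ and $X_t(K)$. Thus, for $f\in C_c^\infty(\Omega)$,
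$$\begin{aligned}\int(\omega^n-\omega)f={}&\int_K\omega_0\,(f\circ X_t^n-f\circ X_t)\\&-\int_K\big((\chi f)\circ X_t^n-(\chi f)\circ X_t\big)+O(\varepsilon\|f\|_{L^2}).\end{aligned}$$
Use the inequality $|f(x)-f(y)|\le C|x-y|(M|\nabla f|(x)+M|\nabla f|(y))$, where the maximal operator $M$ is bounded on $L^2$. Both flows preserve area, so we obtain the following variant of Loeper's estimate [Lo]:
$$\|\omega^n-\omega\|_{H^{-1}}\le C(Q+\varepsilon).\tag{17}$$
With $\Theta$ taking $z$ to $z^n$, Lemma 7 now gives
$$|p^n-p|+\|\hat u^n\circ\Theta-u\|_{L^2}\le C(Y+\varepsilon).\tag{18}$$

For $k\in\mathcal V$, the field $\hat u^n\circ\Theta-u$ is divergence-free on $B(h_k,2\rho)$, with curl $-\alpha_k1_{\Theta^{-1}S_k^n}$. The convolution of this curl with $H$ is uniformly $O(\varepsilon)$. Subtracting it and using the mean value property gives
$$|\hat b_k^n-b_k|\le C(Y+\varepsilon).\tag{19}$$

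### Step 4. The stability estimate

Set $\kappa=\kappa_n$ if $\mathcal V=\mathcal P$, and $\kappa=\kappa_n+\varepsilon^{1/4}$ otherwise.

Lemmas 5 and 7 give $|I^n(0)-I(0)|\le C\varepsilon$. By (3), Lemma 5(a) and (18),
$$\Big|\frac d{dt}(I^n-I)\Big|\le C(Y+\varepsilon).$$
Next, subtract the integrated vortex law (4) from (10). The remainder $R_k$ is $O(\varepsilon)$ for $k\in\mathcal V$, and $O(\varepsilon^{1/2})$ otherwise. Using (18), (19) and $m_k^n|\dot h_k^n|\le C\sqrt{m_k^n}$, we find
$$Y(t)\le Q(t)+C\kappa+C\int_0^tY.\tag{20}$$

To estimate $Q$, write
$$\begin{aligned}\dot X^n-\dot X={}&(u^n-\hat u^n)(X^n)+(\hat u^n\circ\Theta-u)(\Theta^{-1}X^n)\\&+\big(u(\Theta^{-1}X^n)-u(X)\big).\end{aligned}\tag{21}$$
Multiply by $X^n-X$ and integrate over $K$. The three terms contribute as follows.

- If $\mathcal V=\mathcal P$, the first contributes at most $C\varepsilon Q$, by (16) and Lemma 5(a). In general it contributes at most $C\|u^n-\hat u^n\|_{L^1}\le C\varepsilon^{1/2}$.
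- The second contributes at most $CQ(Y+\varepsilon)$, by (18).
- In the third, both points are at distance at least $2\rho$ from the vortices, in a region where $u$ is log-Lipschitz. They are at most $|X^n-X|+C|z^n-z|$ apart. By Jensen's inequality, the contribution is at most $CY^2\log(C_1/Y^2)$. Here $C_1$ is large compared with the a priori bound on $Y^2$.

Together with (20), this yields
$$Y(t)^2\le C\kappa^2+C\int_0^tY^2\log(C_1/Y^2).$$
Osgood's lemma gives $Y\le C\kappa^{\exp(-CT)}$. By (17) and (18), estimate (5) holds on $[0,t_n]$.

In particular, $\hat u^n\circ\Theta-u\to0$ uniformly. For trajectories starting on $\partial B_k$, the first two terms of (21) thus tend to zero uniformly. Osgood's lemma gives $X^n-X\to0$ uniformly there. Both inequalities in (15) are therefore strict for large $n$, and $t_n=T$.

Finally, suppose that $\mathcal V=\mathcal P$ and $\omega_0$ is Hölder. Backward trajectories from outside the discs $B(h_k,\rho)$ stay away from the vortices, by (14). So $X_t^{-1}$ is uniformly Hölder there. Since $\omega(t)$ is constant on each $B(h_k,4\rho)$, it is uniformly Hölder on $\overline{F(z(t))}$. By (E1), $u$ is Lipschitz away from the vortices. The logarithm above disappears, and Gronwall's lemma gives $\beta=1$. ∎

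## 6. Proof of Theorem 3

**Reduction.** Choose $\delta$ for the enlarged limit configuration. Decrease $\rho$ so that all the points $y_k,h_j$ stay at distance at least $10\rho$ from $\operatorname{supp}\omega$. Add to (15) the conditions
$$|h_k^n-y_k|\le\rho,\quad |\dot h_k^n-\dot y_k|\le1\quad(k\in\mathcal P_0),\qquad |X_t^n-X_t|\le\rho\ \text{ on }\operatorname{supp}\omega_0.\tag{22}$$

Lemmas 4 and 5 do not use (H3), so they hold for the enlarged system. Proposition 6 remains valid for the bodies outside $\mathcal P_0$. The field $\mathcal U$ does not depend on the positions of the new bodies, so we omit them from $z$, $Y$ and $\Theta$.

Steps 2–4 of Section 5 now apply with $\kappa=\kappa_n+\varepsilon_n^{1/4}$. They give (5) on the bootstrap interval. Through (21), they also give $X^n-X\to0$ uniformly on $\bigcup\partial B_k$ and on $\operatorname{supp}\omega_0$. It remains to prove that $h_k^n-y_k\to0$ in $C^1$ on this interval. That will close the bootstrap.

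**An exact momentum identity.** Fix $k\in\mathcal P_0$ and write $S,h,\theta,m,c$ for the quantities of this body. Put $a=\max_{x\in S}|x-h|$. By symmetry, $h$ is the centroid of $S$. Hence $a\le\operatorname{diam}S\le4c$, by the classical capacity bound for connected sets.

Let $U$ equal $u^n$ in the fluid and the rigid velocity in $S$. By (22), on $B=B(h,8\rho)$ this field is divergence-free, and its curl is a finite measure $\nu$ supported in $S$. The total mass of $\nu$ is $\gamma_k=0$. Write
$$U=b+E,\qquad E=H*\nu,$$
so that $\overline b$ is holomorphic in $B$.

The field $E$ is the principal part $e_k$ from Lemma 5. By (9), $b-\hat u^n=O(\varepsilon_n)$ on $B$. Thus $b$ is bounded, and $b-u\to0$ in $C^1(B(y_k,2\rho))$ uniformly in time.

On short time intervals, use (3) with $\phi=\eta\,\xi\cdot x^\perp$. Here $\xi$ is constant, and $\eta$ is a fixed cutoff supported in $B$ and equal to 1 near $S$. Then
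$$\int_{F^n}u^n\cdot\Phi=-\int\phi\,d\nu-|S|\,\dot h\cdot\xi.$$
For the right side of (3), mollify $\nu$ radially and use (12). The self-interaction again vanishes because $H$ is odd. We obtain
$$\frac d{dt}\Big[(m-|S|)\dot h-\int x^\perp d\nu\Big]=-\int b^\perp d\nu.\tag{23}$$

**The moments of $\nu$.** At a fixed time, put the origin at $h$ and use complex notation. With $M_j=\int x^jd\nu$,
$$\overline E=\frac1{2\pi i}\sum_{j\ge1}M_jx^{-j-1}\quad(|x|>a),\qquad \int\overline b\,d\nu=\sum_{j\ge1}\frac{\overline b^{(j)}(0)}{j!}M_j.$$
Set $W=\dot h-b(0)$, which is bounded by (22). Outside $S$, decompose $E=E_1+E_2+E_3$. Each $E_i$ is divergence- and curl-free and is $O(|x|^{-2})$. Their normal traces are those of $W$, $\dot\theta x^\perp$ and $b(0)-b$, respectively. Define $M_j(E_i)$ by their Laurent expansions.

Each $E_i$ is a gradient. Its $L^2$ norm is therefore at most that of any compactly supported divergence-free field with the same normal trace. Cutting off stream functions at scale $a$ gives
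$$\|E_1\|_{L^2}\le Ca,\qquad \|E_3\|_{L^2}\le Ca^2.$$
Since $\gamma_k=0$, Lemma 4 bounds $E$, and hence $E_2$, in $L^2(\{2a<|x|<3a\})$. By (8),
$$|M_j(E_1)|\le Ca(3a)^j,\qquad |M_j(E_2)|\le C(3a)^j,\qquad |M_j(E_3)|\le Ca^2(3a)^j.$$
Let $N\ge3$ be the order of the symmetry and $\zeta=e^{2\pi i/N}$. Uniqueness gives $E_2(\zeta x)=\zeta E_2(x)$. Therefore $M_j(E_2)=0$ unless $N$ divides $j$.

Let $\mathcal R$ be the conformal map from the exterior of $S$ to the exterior of the unit disc, normalized by $\mathcal R(x)\sim x/c$. The symmetry gives $\mathcal R(x)=x/c+O(|x|^{-2})$. The function $\overline W\mathcal R+W/\mathcal R$ is real on $\partial S$, so
$$\overline{E_1}=\overline W-c\,(\overline W\mathcal R+W/\mathcal R)'=\frac{c^2W}{x^2}+O(|x|^{-3}).$$
With $\Lambda=2\pi c^2$, we conclude that
$$M_1=\Lambda W^\perp+O(a^3),\qquad \sum_{j\ge2}\rho^{-j}|M_j|=O(a^3).$$

**The limit.** The matrix $\nabla b(h)$ is symmetric and traceless, so $(\nabla b(h)W^\perp)^\perp=\nabla b(h)W$. By Cauchy's estimates for $\overline b$, identity (23) becomes
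$$\big[(m-|S|)\dot h+\Lambda W\big]_0^t=-\Lambda\int_0^t\nabla b(h)W+O(a^3).$$
Divide by $m-|S|+\Lambda\ge\pi c^2\ge\pi a^2/16$. This gives
$$\big[\dot h-\lambda_k^nb(h)\big]_0^t=-\lambda_k^n\int_0^t\nabla b(h)\big(\dot h-b(h)\big)+O(a).$$

Near $y_k$, the field $u$ is harmonic in space. By Corollary 8, it is Lipschitz in time together with its spatial derivatives. Equation (6) is therefore meaningful and is equivalent to
$$\big[\dot y_k-\lambda_ku(y_k)\big]_0^t=-\lambda_k\int_0^t\nabla u(y_k)\big(\dot y_k-u(y_k)\big).$$
Subtract the last two identities. Using $b-u\to0$ in $C^1$ and $h(0)=y_k(0)$, we get
$$|\dot h-\dot y_k|(t)\le o(1)+C\int_0^t|\dot h-\dot y_k|.$$
Gronwall's lemma gives $h-y_k\to0$ in $C^1$. This closes the bootstrap and proves the theorem. ∎
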